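\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\HH{\mathbb H}
\def\G{\Gamma}
\def\eps{\varepsilon}
\def\SL{\mathrm{SL}}
\def\QM{\widetilde M}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Recognizing quasimodular forms from congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quasimodular form with integer coefficients is congruent, modulo each large prime $p$, to a modular form of weight $O(p)$. We prove the converse: an integer power series which converges in the unit disc and satisfies these congruences for a positive proportion of primes is a weakly holomorphic quasimodular form. We then show that one prime can suffice. A nearly overconvergent $p$-adic modular form of integral weight, possibly of infinite depth, is quasimodular if its coefficients are integers of size $\exp(O(n^\alpha))$ with $\alpha<1/2$. Neither the radius $1$ nor the exponent $1/2$ can be improved. No hypothesis is made on Hecke operators, slopes or differential equations.
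\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
Congruences between modular forms of different weights have been a main source of arithmetic information since Ramanujan. In the theory of Swinnerton-Dyer \cite{SwD}, Serre \cite{Serre} and Katz \cite{Katz}, one $q$-series can be read in three ways: as a function on the upper half plane, as a modular form modulo $p$, and as a $p$-adic modular form. The last two readings see more series than the first. For instance, the Eisenstein series $E_2$ is not modular over $\C$, but it is congruent to $E_{p+1}$ modulo every prime $p\ge5$. Hence all the quasimodular forms of Kaneko and Zagier \cite{KZ} are modular modulo large primes. In this article we consider the inverse problem: do such congruences force an integer power series to be quasimodular?

The model for this question is the problem of Hall \cite{Hall} and Ruzsa \cite{Ruzsa}, which asks when an integer sequence satisfying the congruences of a polynomial is a polynomial; see also Perelli--Zannier \cite{PZ}. There the answer depends on the growth of the sequence. We show that the same is true for quasimodular forms, and we locate the critical growth.

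First we fix some notation. Let $\HH$ be the upper half plane, $q=e^{2\pi i\tau}$ and $\theta=q\,d/dq$. A \emph{quasimodular form} of weight $k$ for a finite index subgroup $\G\subset\SL_2(\Z)$ is a finite sum
\begin{equation}\label{eq:qm}
 f=\sum_{i=0}^{l} g_iE_2^i,
\end{equation}
where $g_i$ is a holomorphic modular form of weight $k-2i$ for $\G$. If $g_l\ne0$, then $l$ is the \emph{depth} of $f$. When the $g_i$ are allowed to have poles at the cusps, we call $f$ \emph{weakly holomorphic}. We write $M_k(N)$ and $\QM_k(N)$ for the $\Q$-spaces of modular and quasimodular forms of weight $k$ for $\G_1(N)$ with rational $q$-expansions.

If the $g_i$ lie in $M_{k-2i}(N)$, then modulo every large prime $p$ the form \eqref{eq:qm} is congruent to $\sum g_iE_{p+1}^iE_{p-1}^{l-i}$, which is modular of weight $k+l(p-1)$. Our first result is the converse.

\begin{theorem}\label{thm:modp}
Let $f\in\Z[[q]]$ converge for $|q|<1$, and fix integers $k$, $N\ge1$ and $m_0\ge0$. Suppose that for all $p$ in a set of primes of positive lower density, $f$ is congruent modulo $p$ to a $p$-integral form in $M_{k+m_0(p-1)}(N)$. Then $f$ is a weakly holomorphic quasimodular form of weight $k$ for a congruence subgroup.
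\end{theorem}

For $m_0=0$ this is linear algebra. Once $m_0\ge1$, the dimension of the space of forms grows with $p$, and no coefficient of $f$ need be constrained by more than finitely many primes.

For the $p$-adic aspect we fix one prime $p$ and put $\|\sum b_nq^n\|=\sup_n|b_n|_p$.

\begin{defn}\label{defn:noc}
A series $f\in\Z_p[[q]]$ is \emph{nearly overconvergent of weight $k\in\Z$} if there are a level $N$, a $p$-integral form $E\in M_h(N)$ with $h>0$ and $E\equiv1\pmod p$, a real number $r>1$, and elements $Q_m\in\QM_{k+mh}(N)\otimes\Q_p$ for $m\ge0$ such that
\[
 \|f-Q_mE^{-m}\|=O(r^{-m}).
\]
\end{defn}

With modular forms $Q_m$, this is the description of overconvergent forms by Katz expansions \cite{Katz}. Allowing the $Q_m$ to have bounded depth brings in the nearly overconvergent forms of Urban \cite{Urban}. We put no bound on the depth. Forms of infinite depth arise when one interpolates the powers of $\theta$, as in the work of Andreatta--Iovita \cite{AI} and Graham--Pilloni--Rodrigues Jacinto \cite{GPR}. Definition \ref{defn:noc} is an elementary counterpart of their geometric notions, and no comparison with them is needed below.

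\begin{theorem}\label{thm:padic}
Let $f=\sum a_nq^n\in\Z[[q]]$ satisfy $\log(1+|a_n|)=O(n^\alpha)$ for some $\alpha<1/2$. For $k\in\Z$ the following are equivalent.
\begin{enumerate}
 \item $f$ is nearly overconvergent of weight $k$ for one prime $p$.
 \item $f$ is nearly overconvergent of weight $k$ for every prime $p$.
 \item $f$ is a quasimodular form of weight $k$ for a congruence subgroup.
\end{enumerate}
\end{theorem}

In both theorems the congruences are used to show that $f$ is algebraic over $\Q(E_2,E_4,E_6)$. The passage from there to modularity is a statement over $\C$, which needs neither integrality nor a growth condition.

\begin{theorem}\label{thm:complex}
Let $k\in\Z$ and let $f$ be holomorphic on $\HH$. Suppose that $P(E_2,E_4,E_6,f)=0$ for a nonzero complex polynomial $P$ which is homogeneous for the weights $2,4,6,k$. Then $f$ is a weakly holomorphic quasimodular form of weight $k$ for a finite index subgroup of $\SL_2(\Z)$.
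\end{theorem}

Only countably many weakly holomorphic quasimodular forms have integer coefficients. The next result therefore shows that the radius in Theorem \ref{thm:modp} and the exponent in Theorem \ref{thm:padic} are best possible. The endpoint $\alpha=1/2$ itself is not decided here.

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}
 \item For each $\rho<1$ there is an $m_0$ such that uncountably many $f\in\Z[[q]]$ converge for $|q|<\rho$ and are congruent to an integral form in $M_{m_0(p-1)}(1)$ modulo every prime $p$.
 \item For each prime $p$, uncountably many $f=\sum a_nq^n\in\Z[[q]]$ are nearly overconvergent of weight $0$ and satisfy $\log(1+|a_n|)=O(\sqrt n\log n)$.
\end{enumerate}
\end{theorem}

We now compare with earlier work. When $E_2$ is absent, overconvergence enlarges a $p$-adic disc of convergence on a curve. One is then in the setting of the algebraicity criteria of Andr\'e \cite[Chapter VIII]{Andre} and Bost--Charles \cite{BC}, and of the holonomy bounds of Calegari--Dimitrov--Tang \cite{CDT}. However, $E_2$ is not overconvergent \cite{CGJ}, and a quasimodular form of positive depth does not live on an algebraic curve.

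The closest result we know is due to Wang, Yi and Zhang \cite{WYZ}. They show that the denominators of $\tau(n)/n$ grow exponentially, by comparing the $2$-adic and complex sizes of a determinant of Fourier coefficients. Our determinants are of the same kind. Their argument uses a $2$-adic expansion of depth $10$, and a linear differential equation which supplies the zero estimate. Here the depth may be infinite and $f$ is an arbitrary series, so no zero estimate for $f$ is available. We use instead a version of Gelfond's transcendence criterion \cite{Gelfond} for orders of vanishing, followed by Theorem \ref{thm:complex}. The unbounded denominators theorem \cite{CDT} enters only at the end, to show that the group is congruence.

Here is an application in which unbounded depth occurs. A modular form whose $n$th coefficient is divisible by $n$ is called \emph{magnetic}; see Pa\c sol--Zudilin \cite{PaZu} for meromorphic examples.

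\begin{corollary}\label{cor:magnetic}
Let $F=\sum c_nq^n\in\Z[[q]]$ be a nonconstant holomorphic modular form of weight $k\in\frac12+\Z$ for $\G_1(4N)$. Then the numbers $c_n/n$, $n\ge1$, have unbounded denominators.
\end{corollary}

The article is arranged in the following way. Section \ref{sec:prelim} collects background and a zero estimate. The complex aspect is treated in \S\ref{sec:complex}. In \S\ref{sec:det} we study determinants of Fourier coefficients and prove Theorems \ref{thm:modp} and \ref{thm:padic}. The examples of Theorem \ref{thm:sharp} are built in \S\ref{sec:sharp}. The appendix discusses antiderivatives and proves Corollary \ref{cor:magnetic}.

\section{Notation and Quasimodular Forms}\label{sec:prelim}
\subsection{Notation and classical theory}
We refer to \cite{Zagier} for the facts in this subsection. The Eisenstein series $E_k$ have constant term $1$, and $\Delta=(E_4^3-E_6^2)/1728$. The series $E_2,E_4,E_6$ are algebraically independent over $\C$, and
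\begin{equation}\label{eq:Ramanujan}
 \theta E_2=\frac{E_2^2-E_4}{12},\quad \theta E_4=\frac{E_2E_4-E_6}{3},\quad \theta E_6=\frac{E_2E_6-E_4^2}{2},\quad \theta\Delta=E_2\Delta.
\end{equation}
For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$ put $(g|_k\gamma)(\tau)=(c\tau+d)^{-k}g(\gamma\tau)$. Then
\begin{equation}\label{eq:E2}
 E_2|_2\gamma=E_2+\frac{\kappa c}{c\tau+d},\qquad \kappa=\frac{6}{\pi i}.
\end{equation}
The expression \eqref{eq:qm} is unique. For fixed $N$ and $w\ge1$ we have
\begin{equation}\label{eq:dim}
 \dim M_w(N)=O(w),\qquad \dim\QM_w(N)=O(w^2).
\end{equation}

Throughout, $X,U,V,Y$ are variables of weights $2,4,6,k$. The word \emph{homogeneous} refers to this grading, and $\wt P$ is the weight of a homogeneous polynomial $P$. Every factor of a nonzero homogeneous polynomial is homogeneous. We abbreviate $P(E_2,E_4,E_6,f)$ to $P(f)$, and write $\ord$ for the order of vanishing at $q=0$. For $A\in\C[X,U,V]$ we put $\ord A=\ord A(E_2,E_4,E_6)$.

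\subsection{Some arithmetic background}
For a prime $p\ge5$, the forms $E_{p\pm1}$ are $p$-integral and satisfy \cite{SwD}
\begin{equation}\label{eq:Hasse}
 E_{p-1}\equiv1,\qquad E_{p+1}\equiv E_2\pmod p.
\end{equation}
Also $E_4\equiv1$ modulo $2$ and modulo $3$. We will use the following theorem.

\begin{theorem}[Calegari--Dimitrov--Tang {\cite[Theorem 1.0.1]{CDT}}]\label{thm:CDT}
A holomorphic modular form of integral weight for a finite index subgroup of $\SL_2(\Z)$, with $q$-expansion in $\Z[[q]]$, is modular for a congruence subgroup.
\end{theorem}

Powers of a nearly overconvergent series are approximated at the same rate as the series itself.

\begin{lemma}\label{lem:powers}
Let $f$ be as in Definition \ref{defn:noc}. There is a constant $C\ge1$ such that for all $j,m\ge0$ some $Q_{j,m}\in\QM_{jk+mh}(N)\otimes\Q_p$ satisfies
\[
 \|f^j-Q_{j,m}E^{-m}\|\le C^jr^{-m}.
\]
\end{lemma}
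\begin{proof}
Put $R_0=Q_0$ and $R_m=Q_m-EQ_{m-1}$. Since $\|E^{\pm1}\|=1$, we have $f=\sum_m R_mE^{-m}$ with $\|R_m\|\le Cr^{-m}$ for some $C\ge1$. Hence $f^j=\sum_m R_{j,m}E^{-m}$, where $R_{j,m}$ has weight $jk+mh$ and $\|R_{j,m}\|\le C^jr^{-m}$. Take $Q_{j,m}=\sum_{i\le m}R_{j,i}E^{m-i}$.
\end{proof}

\subsection{A zero estimate}
The next lemma and its proof by resultants are known, cf.\ Bosser--Pellarin \cite{BP}. We include the short argument.

\begin{lemma}\label{lem:zero}
If $A\in\C[X,U,V]$ is nonzero and homogeneous, then $\ord A\le(\deg_XA+1)\wt A$.
\end{lemma}
\begin{proof}
By adding the inequalities for the factors of $A$, we may assume that $A$ is irreducible. Put $w=\wt A$ and $l=\deg_XA$. If $l=0$, the valence formula gives $\ord A\le w/12$.

Let $l\ge1$. By \eqref{eq:Ramanujan}, $\theta$ acts on $\C[X,U,V]$, and $\theta A$ has weight $w+2$ and degree at most $l+1$ in $X$. Suppose that $A$ divides $\theta A$. Comparing weights gives $\theta A=\lambda XA$ with $\lambda\in\C$. Then $\lambda=\ord A$ and $A(E_2,E_4,E_6)$ is a constant multiple of $\Delta^\lambda$, which contradicts $l\ge1$.

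So the resultant $R$ of $A$ and $\theta A$ with respect to $X$ is a nonzero homogeneous element of $\C[U,V]$. Its weight is at most $(l+1)w+l(w+2)\le3(l+1)w$. It lies in the ideal $(A,\theta A)$, and $\ord\theta A\ge\ord A$. Thus $\ord A\le\ord R\le(l+1)w/4$.
\end{proof}

\section{The \texorpdfstring{$G_\xi$}{G}-functions and the Proof of Theorem \ref{thm:complex}}\label{sec:complex}
\subsection{Construction of the \texorpdfstring{$G_\xi$}{G}-functions}
For $\xi\in\mathbb P^1(\R)$ define
\[
 G_\xi(\tau)=E_2(\tau)+\frac{\kappa}{\tau-\xi},\qquad G_\infty=E_2.
\]
On compact subsets of $\HH$ these functions depend continuously on $\xi$. From \eqref{eq:E2} and the identity $\gamma\tau-\gamma\xi'=(\tau-\xi')/((c\tau+d)(c\xi'+d))$ we get
\begin{equation}\label{eq:Gxi}
 G_\xi|_2\gamma=G_{\gamma^{-1}\xi}.
\end{equation}
For $A\in\C[X,U,V]$ write $A(\tau;\xi)=A(G_\xi(\tau),E_4(\tau),E_6(\tau))$. Since $A(\tau+n;\xi)\to A(\tau;\infty)$ as the integer $n$ tends to infinity, the function $A(\,\cdot\,;\xi)$ is not identically zero when $A\ne0$.

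\begin{defn}
A \emph{solution} of a nonzero $P\in\C[X,U,V,Y]$ is a pair $(\xi,g)$ with $\xi\in\mathbb P^1(\R)$ and $g$ holomorphic on $\HH$, such that $P(G_\xi,E_4,E_6,g)=0$.
\end{defn}

If $P$ is homogeneous, \eqref{eq:Gxi} shows that $\SL_2(\Z)$ acts on its solutions by
\[
 (\xi,g)\gamma=(\gamma^{-1}\xi,\,g|_k\gamma).
\]
Integer translations act on the solutions of any $P$.

\begin{lemma}\label{lem:strip}
Let $P\ne0$ and $0<y_0<y_1$. The functions $g$ occurring in solutions of $P$ are uniformly bounded on the strip $y_0\le\im\tau\le y_1$.
\end{lemma}
\begin{proof}
By translating, it suffices to bound them on a compact set $K\subset\HH$. We may assume $\deg_YP\ge1$, as otherwise there are no solutions. Let $A_0$ be the leading coefficient of $P$ in $Y$. Given $\xi_0$, choose a circle in $\HH$ which encloses $K$ and on which $A_0(\,\cdot\,;\xi_0)$ has no zero. For $\xi$ near $\xi_0$, all roots of $P(G_\xi,E_4,E_6,Y)$ are uniformly bounded on this circle. The maximum principle bounds $g$ on $K$ for these $\xi$. We conclude by the compactness of $\mathbb P^1(\R)$.
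\end{proof}

\begin{lemma}\label{lem:cusp}
Let $A_0$ be the leading coefficient of $P$ in $Y$, and put $\nu=\ord A_0$. For every solution $(\xi,g)$ of $P$ and every $y_0>0$, the function $\Delta^\nu g$ is bounded on $\im\tau\ge y_0$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:strip} we may take $y_0=1$, and we may assume $g\ne0$. Put $F_2=A_0(\,\cdot\,;\xi)$ and $F_1=F_2g$. Both are bounded on $\im\tau\ge1$, since $F_1$ is a root of a monic polynomial with bounded coefficients.

Write $A_0(E_2+z,E_4,E_6)=\sum b_n(z)q^n$, where the $b_n$ are polynomials. We have $b_\nu(0)\ne0$. Looking at the first nonzero $b_n$, or at $b_\nu(0)$ if $\xi=\infty$, we find
\begin{equation}\label{eq:lower}
 |F_2(iy)|\ge y^{-O(1)}e^{-2\pi\nu y}\qquad(y\to\infty).
\end{equation}

We use the canonical factorization of bounded holomorphic functions on the half plane $\im\tau>1$ \cite[Chapter II]{Garnett}. As $F_1$ and $F_2$ are holomorphic across the boundary line, their singular measures can be supported only at infinity. Thus
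\[
 F_j=e^{i\sigma_j(\tau-i)}B_jO_j\qquad(j=1,2),
\]
where $\sigma_j\ge0$, $B_j$ is a Blaschke product, and $\log|O_j|$ is the Poisson integral of $\log|F_j|$. By \eqref{eq:lower}, $\sigma_2\le2\pi\nu$. Since $g=F_1/F_2$ is holomorphic, $|B_1/B_2|\le1$. Finally $\log|O_1/O_2|$ is the Poisson integral of $\log|g|$, which is bounded above by Lemma \ref{lem:strip}. So $|g(\tau)|=O(e^{2\pi\nu\im\tau})$.
\end{proof}

\subsection{Differentiating with respect to \texorpdfstring{$E_2$}{E2}}\label{ss:delta}
Let $f$ and $P$ be as in Theorem \ref{thm:complex}. We may assume that $P$ is irreducible. Then $\deg_YP\ge1$, and
\[
 \mathbb E=\C(E_2,E_4,E_6,f)
\]
is the fraction field of $\C[X,U,V,Y]/(P)$. The derivation $\partial/\partial E_2$ of $\C(E_2,E_4,E_6)$ extends uniquely to a derivation $\delta$ of $\mathbb E$, with $\delta f=-P_X(f)/P_Y(f)$. The element $h_j=\delta^jf/j!$ is homogeneous of weight $k-2j$, meaning that it is a quotient of homogeneous polynomials whose weights differ by $k-2j$.

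Since $G_\xi,E_4,E_6$ are algebraically independent, each solution $s=(\xi,g)$ of $P$ gives an embedding $\iota_s$ of $\mathbb E$ into the field of meromorphic functions on $\HH$. It fixes $E_4,E_6$ and sends $E_2,f$ to $G_\xi,g$. For homogeneous $h\in\mathbb E$ of weight $w$,
\begin{equation}\label{eq:equivariant}
 \iota_{s\gamma}(h)=\iota_s(h)|_w\gamma .
\end{equation}

Call a solution $(\xi,g)$ a \emph{limit solution} if there are solutions $(\xi_n,g_n)$ with $\xi_n\ne\xi$, $\xi_n\to\xi$, and $g_n\to g$ locally uniformly. The action of $\SL_2(\Z)$ preserves limit solutions. The following is an extension statement in the spirit of Hartogs.

\begin{proposition}\label{prop:Hartogs}
Let $s=(\xi,g)$ be a limit solution of $P$ with $\xi\ne\infty$, and let $\nu$ be as in Lemma \ref{lem:cusp}. For every $j\ge0$, the function $H_j=\iota_s(h_j)$ is holomorphic on $\HH$, and $\Delta^\nu H_j$ is bounded on $\im\tau\ge1/2$.
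\end{proposition}
\begin{proof}
Take $(\xi_n,g_n)$ as in the definition, with $\xi_n\ne\infty$, and put
\[
 \eps_n(\tau)=G_{\xi_n}(\tau)-G_\xi(\tau)=\frac{\kappa(\xi_n-\xi)}{(\tau-\xi_n)(\tau-\xi)},\qquad
 R_{n,j}=\eps_n^{-j}\Big(g_n-\sum_{i<j}H_i\eps_n^i\Big).
\]
Note that $1/\eps_n$ is a polynomial in $\tau$.

Let $S\in\C[X,U,V]$ be the product of the leading coefficient and the discriminant of $P$ in $Y$. It is nonzero. Call a circle or horizontal line in $\HH$ \emph{admissible} if $|S(\,\cdot\,;\xi)|$ has a positive lower bound on it. All but countably many horizontal lines are admissible. Indeed, $S(\tau;\xi)-S(\tau;\infty)\to0$ as $\re\tau\to\pm\infty$, so it suffices to avoid the zeros of $S(\,\cdot\,;\xi)$ and of the periodic function $S(\,\cdot\,;\infty)$.

We claim that
\begin{equation}\label{eq:uniform}
 R_{n,j}\longrightarrow H_j\quad\text{uniformly on each admissible curve }\mathcal C,\text{ and }H_j\text{ is bounded on }\mathcal C.
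\end{equation}
The points $(G_\xi,E_4,E_6)(\tau)$ with $\tau\in\mathcal C$ form a bounded set on which $|S|$ is bounded below. Hence there is a $\rho>0$ such that the roots of $P(G_\xi(\tau)+z,E_4(\tau),E_6(\tau),Y)$ are simple and uniformly bounded for $\tau\in\mathcal C$ and $|z|\le2\rho$. The root which equals $g(\tau)$ at $z=0$ is holomorphic in $z$. By the definition of $\delta$ it is
\[
 F(\tau,z)=\sum_{j\ge0}H_j(\tau)z^j .
\]
Now $\eps_n\to0$ uniformly on $\mathcal C$. So for large $n$, both $g_n(\tau)$ and $F(\tau,\eps_n(\tau))$ are continuous on $\mathcal C$ and are simple roots of the same polynomial. At a fixed point $\tau_0\in\mathcal C$ both tend to the simple root $g(\tau_0)$, so they agree at $\tau_0$ for large $n$. As $\mathcal C$ is connected, they then agree on all of $\mathcal C$. Cauchy's estimates for $F$ give \eqref{eq:uniform}.

Fix an admissible line $\im\tau=y_0$ with $y_0\le1/2$. We show by induction on $j$ that $H_j$ is holomorphic and that $\Delta^\nu H_j$ is bounded on $\im\tau\ge y_0$. For $j=0$ this is Lemma \ref{lem:cusp}. Assume it for all $i<j$.

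Then each $R_{n,j}$ is holomorphic on $\HH$. By \eqref{eq:uniform} for circles and the maximum principle, the $R_{n,j}$ converge locally uniformly on $\HH$. Their limit agrees with $H_j$ on an admissible circle, so $H_j$ is holomorphic.

By Lemma \ref{lem:cusp} and the induction hypothesis, each $\Delta^\nu R_{n,j}$ has polynomial growth on $\im\tau\ge y_0$. By \eqref{eq:uniform}, for large $n$ it is bounded on the boundary line by a constant independent of $n$. The Phragm\'en--Lindel\"of principle gives the same bound on the half plane. Letting $n\to\infty$ completes the induction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:complex}}\label{ss:proofcomplex}
The point of Proposition \ref{prop:Hartogs} is that $\nu$ does not depend on $j$, while the weight of $h_j$ tends to $-\infty$.

\begin{proof}[Proof of Theorem \ref{thm:complex}]
Fix an irrational real number $\xi$, and choose $\gamma_n\in\SL_2(\Z)$ with $\gamma_n^{-1}\infty\to\xi$. By Lemma \ref{lem:strip} and Montel's theorem, a subsequence of the solutions $(\infty,f)\gamma_n$ converges to a limit solution $s=(\xi,g)$. Since $\xi$ is irrational, Proposition \ref{prop:Hartogs} applies to $s\gamma$ for every $\gamma\in\SL_2(\Z)$.

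Choose $j\ge1$ with $w=k-2j+12\nu<0$. Put $h=\Delta^\nu h_j$ and $H=\iota_s(h)$. By \eqref{eq:equivariant}, each $H|_w\gamma$ is holomorphic on $\HH$ and bounded on $\im\tau\ge1/2$. Let $P^\sharp$ be a nonzero polynomial with $P^\sharp(h)=0$. All the pairs $(\gamma^{-1}\xi,H|_w\gamma)$ are solutions of $P^\sharp$. By Lemma \ref{lem:strip}, the functions $H|_w\gamma$ are bounded on the line $\im\tau=1/2$ by a constant $C$ independent of $\gamma$. By Phragm\'en--Lindel\"of they are bounded by $C$ above this line too.

Every $z\in\HH$ can be written as $\gamma\tau$ with $\im\tau\ge1/2$. Therefore
\[
 |H(z)|\le C|c\tau+d|^{w}=C\Big(\frac{\im z}{\im\tau}\Big)^{|w|/2}\le C(2\im z)^{|w|/2}.
\]
So $H$ tends to $0$ along the real axis, and $H=0$ by the reflection principle. As $\iota_s$ is injective, $\delta^jf=0$.

By Taylor's formula,
\begin{equation}\label{eq:gi}
 f=\sum_{i<j}g_iE_2^i,\qquad\text{where}\quad g_i=\sum_{t\ge0}\frac{(-E_2)^t\,\delta^{i+t}f}{i!\,t!}.
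\end{equation}
Each $g_i\in\mathbb E$ is homogeneous of weight $k-2i$ and satisfies $\delta g_i=0$. Applying $\delta$ to its monic minimal polynomial over $\C(E_2,E_4,E_6)$ shows that this polynomial has coefficients in $\C(E_4,E_6)$. By \eqref{eq:equivariant}, every $g_i|_{k-2i}\gamma$ is one of its roots. So a finite index subgroup $\G$ fixes all the $g_i$.

It remains to examine their poles. Fix $\gamma_0\in\SL_2(\Z)$. Choose $\gamma_1,\dots,\gamma_j\in\G\gamma_0$ for which the points $\xi_a=\gamma_a^{-1}\infty$ are finite and distinct. Then
\begin{equation}\label{eq:Vandermonde}
 f|_k\gamma_a=\sum_{i<j}(g_i|_{k-2i}\gamma_0)\,G_{\xi_a}^i\qquad(1\le a\le j).
\end{equation}
Each $1/(G_{\xi_a}-G_{\xi_b})$ with $a\ne b$ is a polynomial in $\tau$. So the inverse of this Vandermonde system has entries which are holomorphic on $\HH$ and of polynomial growth on $\im\tau\ge1$. Hence $g_i|_{k-2i}\gamma_0$ is holomorphic on $\HH$. It is periodic, and by Lemma \ref{lem:cusp} it grows at most exponentially as $\im\tau\to\infty$. Thus $g_i$ is meromorphic at every cusp.
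\end{proof}

\section{Determinants of Fourier coefficients}\label{sec:det}
In \S\ref{ss:criterion} and \S\ref{ss:minor}, the weight $k$ of $Y$ is positive and even.

\subsection{A criterion for algebraicity}\label{ss:criterion}
The proof below follows the pattern of Gelfond's criterion \cite{Gelfond}, with Lemma \ref{lem:zero} in the role of Liouville's inequality.

\begin{proposition}\label{prop:criterion}
Let $f\in\Q[[q]]$ and $w_n=2^n$. Suppose that for all large $n$ there are positive integers $l_n,J_n$ with
\[
 l_n\le l_{n+1}\le2l_n,\qquad J_n\le J_{n+1}\le2J_n,
\]
and a nonzero homogeneous $P_n\in\Q[X,U,V,Y]$ of weight $w_n$ with
\[
 \deg_XP_n\le l_n,\qquad \deg_YP_n\le J_n,\qquad \ord P_n(f)\ge100J_n^2l_nw_n.
\]
Then $P(f)=0$ for some nonzero homogeneous $P\in\Q[X,U,V,Y]$.
\end{proposition}
\begin{proof}
Suppose not, and put $T_n=J_n^2l_nw_n$. For an irreducible factor $Q$ of $P_n$, consider the positive number $\deg_YQ/J_n+\wt Q/w_n$. These numbers add up to at most $2$ over all factors, counted with multiplicity. So there is a factor $Q_n$ whose number $s_n\le2$ satisfies
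\begin{equation}\label{eq:factor}
 \ord Q_n(f)\ge50s_nT_n.
\end{equation}
If $\deg_YQ_n=0$, Lemma \ref{lem:zero} gives $\ord Q_n\le2l_ns_nw_n$, against \eqref{eq:factor}. Thus $\deg_YQ_n\ge1$ and $s_n\ge1/J_n$.

Assume that $Q_n$ and $Q_{n+1}$ are not proportional. Their resultant $R$ with respect to $Y$ is then a nonzero homogeneous element of $\Q[X,U,V]$. With $s=\min(s_n,s_{n+1})$ we have
\[
 \wt R\le\deg_YQ_n\wt Q_{n+1}+\deg_YQ_{n+1}\wt Q_n\le4s_ns_{n+1}J_nw_n\le8sJ_nw_n
\]
and
\[
 \deg_XR+1\le J_nl_{n+1}+J_{n+1}l_n+1\le5J_nl_n.
\]
Lemma \ref{lem:zero} gives $\ord R\le40sT_n$. But $R$ lies in the ideal $(Q_n,Q_{n+1})$, so \eqref{eq:factor} gives $\ord R\ge50sT_n$. This is impossible.

Hence for large $n$ all the $Q_n$ are proportional to one polynomial $Q$. Now $\ord Q(f)\ge50T_n/J_n\to\infty$, so $Q(f)=0$, a contradiction.
\end{proof}

\subsection{The size of a minor}\label{ss:minor}
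For $i=2,4,6$ and $0<t\le1$, the sum of the absolute values of the terms of $E_i$ at $q=e^{-t}$ is at most $(c_0/t)^i$, with an absolute constant $c_0\ge1$. Let $f=\sum a_nq^n$ converge for $|q|<1$, and put
\[
 \Phi(t)=1+\sum_{n\ge0}|a_n|e^{-nt}.
\]
If $\mu$ is a monomial of weight $w$ with $\deg_Y\mu\le J$, then for $n\le M$
\begin{equation}\label{eq:coeff}
 \big|[q^n]\,\mu(f)\big|\le e^{Mt}(c_0/t)^w\,\Phi(t)^J.
\end{equation}

Let $w\ge24$ be even, and let $l,J\ge1$ satisfy $2l+kJ\le w/2$. Let $\mathcal M(w,l,J)$ be the set of monomials $\mu$ of weight $w$ with $\deg_X\mu\le l$ and $\deg_Y\mu\le J$, and let $D$ be its cardinality. In each even weight $w'$ there are at least $\lfloor w'/12\rfloor$ monomials in $U,V$. Therefore
\begin{equation}\label{eq:D}
 lJw/48\le D\le w^3.
\end{equation}

\begin{lemma}\label{lem:minor}
Let $f\in\Z[[q]]$ converge for $|q|<1$, and put $M=100J^2lw$. Suppose that no nonzero $P$ in the $\Q$-span of $\mathcal M(w,l,J)$ satisfies $\ord P(f)\ge M$. Then the integer matrix
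\[
 \big([q^n]\,\mu(f)\big)_{\mu\in\mathcal M(w,l,J),\ 0\le n<M}
\]
has a nonzero $D\times D$ minor $\Lambda$, and with an absolute constant $c_1$,
\[
 \frac1D\log|\Lambda|\le w\log(c_1J^2l)+J\log\Phi\Big(\frac1{100J^2l}\Big).
\]
\end{lemma}
\begin{proof}
The hypothesis says that the rows are linearly independent. Apply \eqref{eq:coeff} with $t=w/M$, and use $(D!)^{1/D}\le w^3\le e^w$.
\end{proof}

The next lemma describes how both proofs will end. In it, $k$ is any integer.

\begin{lemma}\label{lem:descent}
Let $f\in\Z[[q]]$ converge for $|q|<1$, and suppose that $P(f)=0$ for a nonzero homogeneous $P$. Then $f$ is a weakly holomorphic quasimodular form of weight $k$ for a congruence subgroup. If moreover $\log\Phi(t)=O(t^{-\beta})$ as $t\to0$ for some $0<\beta<1$, then $f$ is a quasimodular form.
\end{lemma}
\begin{proof}
Theorem \ref{thm:complex} gives $f=\sum g_iE_2^i$ with $g_i$ as in \eqref{eq:gi}. Linear relations over $\C$ among series with rational coefficients are spanned by rational ones. So the irreducible polynomial of \S\ref{ss:delta} may be taken over $\Q$, and $\delta$ preserves $\Q(E_2,E_4,E_6,f)$. Hence $g_i$ lies in the fraction field of $\Z[[q]]$.

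For large $s$, the form $\Delta^sg_i$ is holomorphic at the cusps, and so it is integral over $\C[E_4,E_6]$. Applying a $\Q$-linear projection $\C\to\Q$ to a monic equation shows that it is integral over $\Q[E_4,E_6]$. The ring $\Z[[q]]$ is a unique factorization domain, so its localization $\Z[[q]]\otimes\Q$ is integrally closed. Thus $\Delta^sg_i\in\Z[[q]]\otimes\Q$, and Theorem \ref{thm:CDT} gives the first claim.

For the second, let $\im\tau\to\infty$ with $\re\tau$ bounded. In \eqref{eq:Vandermonde} we have $\im\gamma_a\tau\asymp1/\im\tau$. So the left side is $\exp(O((\im\tau)^\beta))$, and the same bound follows for $g_i|_{k-2i}\gamma_0$. This excludes a pole at any cusp.
\end{proof}

\begin{remark}\label{rem:even}
Choose $s\ge0$ with $k+12s>0$. The hypotheses of Theorem \ref{thm:modp} pass from $f$ to $(\Delta^sf)^2$, with weight $2k+24s$ and with $2m_0$ in place of $m_0$. So do the growth condition and condition (1) of Theorem \ref{thm:padic}, by Lemma \ref{lem:powers}. A homogeneous equation for $(\Delta^sf)^2$ gives one for $f$. When looking for such an equation, we may therefore assume that $k$ is positive and even.
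\end{remark}

\subsection{Proof of Theorem \ref{thm:modp}}
Here the degrees in $E_2$ and $f$ stay fixed, and the divisibility of the minor comes from many primes.

\begin{proof}[Proof of Theorem \ref{thm:modp}]
By Lemma \ref{lem:descent} and Remark \ref{rem:even}, it suffices to verify the hypothesis of Proposition \ref{prop:criterion} for positive even $k$. We take $l_n=J_n=J$, a large constant chosen below. The positive constants $\eps,c_2$ below do not depend on $J$.

Suppose that $P_n$ fails to exist for arbitrarily large $w=2^n$. For such $w$, let $\Lambda$ be the minor of Lemma \ref{lem:minor}. Then
\begin{equation}\label{eq:upper1}
 \frac1D\log|\Lambda|\le w\log(c_1J^3)+O_{f,J}(1).
\end{equation}

Let $p\ge5$ belong to the given set $\mathcal P$ of primes, and let $f_p\in M_{k+m_0(p-1)}(N)$ be congruent to $f$. By \eqref{eq:Hasse}, each monomial in $\mathcal M(w,J,J)$ satisfies
\[
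 E_2^aE_4^bE_6^cf^j\equiv E_{p+1}^aE_4^bE_6^cf_p^j\,E_{p-1}^{\,J-a+m_0(J-j)}\pmod p.
\]
The right side is a $p$-integral form of weight $w+(m_0+1)J(p-1)$ for $\G_1(N)$. The reductions of such forms span a space of dimension $O(w+Jp)$, by \eqref{eq:dim}. Since $D\ge J^2w/48$, there is an $\eps>0$ such that this dimension is at most $D/2$ whenever $J$ is large and $p\le\eps Jw$.

For these $p$, the matrix of $\Lambda$ has corank at least $D/2$ modulo $p$, so $v_p(\Lambda)\ge D/2$. As $\mathcal P$ has positive lower density, for large $w$ we obtain
\[
 \frac1D\log|\Lambda|\ge\frac12\sum_{p\in\mathcal P,\ 5\le p\le\eps Jw}\log p\ \ge\ c_2Jw.
\]
If $J$ is so large that $c_2J>\log(c_1J^3)$, this contradicts \eqref{eq:upper1} as $w\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:padic}}
With a single prime, we let the degree in $E_2$ grow in proportion to the weight.

\begin{proof}[Proof of Theorem \ref{thm:padic}]
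Assume (3). As $f$ has period $1$, so do the $g_i$ in \eqref{eq:qm}, and hence $f\in\QM_k(N)$ for some $N$. Taking $Q_m=fE^m$, with $E=E_{p-1}$ for $p\ge5$ and $E=E_4$ otherwise, gives (2). Clearly (2) implies (1).

Assume (1). We may take $\alpha>0$. The growth condition gives
\[
 \log\Phi(t)=O(t^{-\beta}),\qquad \beta=\frac{\alpha}{1-\alpha}<1.
\]
By Lemma \ref{lem:descent} and Remark \ref{rem:even}, it again suffices to verify the hypothesis of Proposition \ref{prop:criterion} for positive even $k$. We take
\[
 w=2^n,\qquad l=w/8,\qquad J=n^3.
\]
Suppose that $P_n$ fails to exist for arbitrarily large $n$, and let $\Lambda$ be the minor of Lemma \ref{lem:minor}. Since $J(J^2w)^\beta=o(w)$,
\begin{equation}\label{eq:upper2}
 \frac1D\log|\Lambda|=O(nw).
\end{equation}

By \eqref{eq:D}, $D\ge n^3w^2/384$. By \eqref{eq:dim}, there is a constant $\eps>0$ such that $m=\lfloor\eps n^{3/2}w\rfloor$ satisfies $\dim\QM_{w+mh}(N)\le D/2$ for large $n$. By Lemma \ref{lem:powers}, every $\mu(f)$ with $\mu\in\mathcal M(w,l,J)$ is within distance $\eta=C^Jr^{-m}$ of the space
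\[
 E^{-m}\,\QM_{w+mh}(N)\otimes\Q_p .
\]
For large $n$ we have $\eta<1$.

So each row of the matrix of $\Lambda$ is the sum of an error vector of norm at most $\eta$ and a vector of norm at most $1$ in a fixed subspace of dimension at most $D/2$. Expand the determinant by multilinearity. Every nonzero term contains at least $D/2$ error vectors, whence $|\Lambda|_p\le\eta^{D/2}$. As $\Lambda$ is a nonzero integer,
\[
 \frac1D\log|\Lambda|\ge\frac12\,(m\log r-J\log C)\gg n^{3/2}w .
\]
This contradicts \eqref{eq:upper2}, and (3) follows.
\end{proof}

\section{Constructions and the Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}
\subsection{Congruences modulo every prime}
We choose the coefficients one at a time, as in Hall's construction of pseudo-polynomials \cite{Hall}.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
Take an integer $t\ge1$ with $4^{-1/t}>\rho$, and put $m_0=12t$. The space $M_{m_0(p-1)}(1)$ has dimension $d_p=t(p-1)+1$. It has a basis of integral forms $q^i+O(q^{d_p})$ with $0\le i<d_p$.

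So the congruence at $p$ puts no condition on $a_0,\dots,a_{d_p-1}$, and it prescribes each later $a_n$ modulo $p$ in terms of these. For a given $n$, only primes $p\le n/t+1$ impose a condition, and their product is at most $4^{n/t+1}$. By the Chinese remainder theorem, at each step there are at least two admissible values of $a_n$ in $[0,2\cdot4^{n/t+1})$. This gives uncountably many series, all convergent for $|q|<4^{-1/t}$.
\end{proof}

\subsection{Congruences modulo powers of one prime}
Fix $p$. Let $E=E_{p-1}$ if $p\ge5$ and $E=E_4$ otherwise, and let $h$ be its weight. Let $\mathcal L_m$ be the $\Z_p$-span of the monomials of weight $mh$ in $E_2,E_4,E_6$. Lemma \ref{lem:zero} holds also for coefficients in $\Q_p$, since it is a statement about the rank of a rational matrix. So for $m\ge1$ a nonzero element of $\mathcal L_m$ has order at most $(mh)^2$.

\begin{lemma}\label{lem:orders}
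There is a constant $C$ such that for each $n\ge0$ one can find $m\le C\sqrt{n+1}$ and $Q=bq^n+O(q^{n+1})\in\mathcal L_m$ with $v_p(b)\le C\sqrt{n+1}\log(n+2)$.
\end{lemma}
\begin{proof}
Let $\mathcal A_C$ be the set of $n$ for which the conclusion holds with the constant $C$. Put $w=mh$, and let $D\asymp w^2$ be the rank of $\mathcal L_m$. Choose a $\Z_p$-basis of $\mathcal L_m$ with orders $n_1<\dots<n_D\le w^2$.

Consider the coefficient matrix of the monomials, and its minor with columns $n_1,\dots,n_D$. This minor is a nonzero integer. Up to a $p$-adic unit, it is the product of the leading coefficients of the basis. By \eqref{eq:coeff} with $J=0$ and $t=1/w$, the logarithm of its absolute value is $O(Dw\log w)$. Hence at least $3D/4$ of these leading coefficients have valuation $O(w\log w)$.

After discarding the indices with $n_i<D/4$, at least $D/2-1$ remain, and they satisfy $n_i\asymp w^2$. So for large $C$ the set $\mathcal A_C$ has positive lower density. It also contains $0$ and $1$, as one sees from $Q=1$ and $Q=(E_4^3-E_6^2)E_2^{(mh-12)/2}$. Thus it has positive Schnirelmann density.

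By Schnirelmann's theorem \cite[Chapter 7]{Nathanson}, every $n\ge0$ is then a sum of a bounded number of elements of $\mathcal A_C$. Multiplying the corresponding forms proves the lemma with a larger constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
For each $n$ take $m=m(n)$ and $Q$ from Lemma \ref{lem:orders}, and put $F_n=p^mQE^{-m}$. Then $F_n$ has order $n$, and its leading coefficient has valuation $e_n=O(\sqrt n\log n)$. Also $m(n)\to\infty$, because $n\le(m(n)h)^2$.

For any $b_n\in\Z_p$, the sum $f=\sum b_nF_n$ is therefore nearly overconvergent of weight $0$, with $N=1$ and $r=p$. Once $b_0,\dots,b_{n-1}$ are fixed, the choice of $b_n$ lets the coefficient $a_n$ of $f$ run over a full residue class modulo $p^{e_n}\Z_p$. This class contains two integers in $[0,2p^{e_n})$. Making either choice at each step gives uncountably many series with the required growth.
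\end{proof}

\section{Appendix}
\subsection{Antiderivatives in half-integral weight}
Let $\vartheta=\sum_{n\in\Z}q^{n^2}$. Modular forms of half-integral weight are taken with the usual $\vartheta$-multiplier, and quasimodular forms of such weight are defined by \eqref{eq:qm}. For a modular form $g$ of weight $w$, the form $\theta g-\frac w{12}E_2g$ is modular of weight $w+2$. So $\theta$ preserves quasimodular forms. The following lemma is an elementary instance of the interpolation of powers of $\theta$ studied in \cite{AI,GPR}.

\begin{lemma}\label{lem:antiderivative}
Let $F$ be as in Corollary \ref{cor:magnetic}, let $p\ge5$, and put $I=\sum_{p\nmid n}(c_n/n)q^n$. Then $\vartheta I$ is nearly overconvergent of weight $k-3/2$.
\end{lemma}
\begin{proof}
The series $F_0=\sum_{p\nmid n}c_nq^n$ is a modular form of weight $k$ for $\G_1(4Np^2)$. Put $E(\tau)=E_{p-1}(p\tau)$ and $\Theta=E^{-2}\theta^{p-1}$.

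Let $\mathcal D\subset\Z_p[[q]]$ consist of the series supported on exponents prime to $p$. Since $E$ is a series in $q^p$ and $E\equiv1\pmod p$, the operator $\Theta$ preserves $\mathcal D$ and is the identity on $\mathcal D/p\mathcal D$. On $\mathcal D$ we have $\theta^{-1}=\theta^{p-2}\Theta^{-1}E^{-2}$. Hence
\[
 I=\sum_{j\ge0}\theta^{p-2}(1-\Theta)^j\big(E^{-2}F_0\big).
\]
The $j$th term is divisible by $p^j$. It has the form $QE^{-m}$, where $m=(p+1)(j+1)$ and $Q$ is quasimodular of weight $k-2+m(p-1)$ for $\G_1(4Np^2)$, with rational coefficients. Multiplying by $\vartheta$ and taking partial sums verifies Definition \ref{defn:noc} with $r=p^{1/(p+1)}$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:magnetic}}
\begin{proof}
Choose $p\ge5$ such that $I\ne0$, and suppose that the $c_n/n$ have bounded denominators. The coefficients of $\vartheta I$ have polynomial growth. By Lemma \ref{lem:antiderivative} and Theorem \ref{thm:padic}, applied to an integer multiple, $\vartheta I$ is quasimodular.

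So $I=\sum_{i\le l}g_iE_2^i$, where $g_i$ is a meromorphic modular form of weight $k-2-2i$ and $g_l\ne0$. By \eqref{eq:Ramanujan}, the coefficient of $E_2^{l+1}$ in $\theta I$ is $(k-2-l)g_l/12$. This is nonzero because $k\notin\Z$. But $\theta I=F_0$ has depth $0$, a contradiction.
\end{proof}

\begin{remark}
The same argument shows that $\vartheta I$ is never quasimodular when $I\ne0$. It is nearly overconvergent, with rational coefficients of polynomial size. So in Theorem \ref{thm:padic} one cannot replace integer coefficients by rational ones.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Andre}
Yves Andr\'e.
\newblock {\em $G$-functions and geometry}.
\newblock Aspects of Mathematics E13. Vieweg, Braunschweig, 1989.

\bibitem{AI}
Fabrizio Andreatta and Adrian Iovita.
\newblock Triple product $p$-adic $L$-functions associated to finite slope $p$-adic families of modular forms.
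\newblock {\em Duke Math. J.}, 170:1989--2083, 2021.

\bibitem{BP}
Vincent Bosser and Federico Pellarin.
\newblock On certain families of Drinfeld quasi-modular forms.
\newblock {\em J. Number Theory}, 129:2952--2990, 2009.

\bibitem{BC}
Jean-Beno\^it Bost and Fran\c cois Charles.
\newblock Quasi-projective and formal-analytic arithmetic surfaces.
\newblock arXiv:2206.14242, 2022.

\bibitem{CDT}
Frank Calegari, Vesselin Dimitrov, and Yunqing Tang.
\newblock The unbounded denominators conjecture.
\newblock {\em J. Amer. Math. Soc.}, 38:627--702, 2025.

\bibitem{CGJ}
Robert Coleman, Fernando Gouv\^ea, and Naomi Jochnowitz.
\newblock $E_2$, $\Theta$, and overconvergence.
\newblock {\em Internat. Math. Res. Notices}, (1):23--41, 1995.

\bibitem{Garnett}
John~B. Garnett.
\newblock {\em Bounded analytic functions}.
\newblock Graduate Texts in Mathematics 236. Springer, New York, 2007.

\bibitem{Gelfond}
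A.~O. Gelfond.
\newblock {\em Transcendental and algebraic numbers}.
\newblock Dover, New York, 1960.

\bibitem{GPR}
Andrew Graham, Vincent Pilloni, and Joaqu\'in Rodrigues~Jacinto.
\newblock $p$-adic interpolation of Gauss--Manin connections on nearly overconvergent modular forms and $p$-adic $L$-functions.
\newblock arXiv:2311.02438, 2023.

\bibitem{Hall}
R.~R. Hall.
\newblock On pseudo-polynomials.
\newblock {\em Mathematika}, 18:71--77, 1971.

\bibitem{KZ}
Masanobu Kaneko and Don Zagier.
\newblock A generalized Jacobi theta function and quasimodular forms.
\newblock In {\em The moduli space of curves}, Progr. Math. 129, pages 165--172. Birkh\"auser, Boston, 1995.

\bibitem{Katz}
Nicholas~M. Katz.
\newblock $p$-adic properties of modular schemes and modular forms.
\newblock In {\em Modular functions of one variable III}, Lecture Notes in Math. 350, pages 69--190. Springer, Berlin, 1973.

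\bibitem{Nathanson}
Melvyn~B. Nathanson.
\newblock {\em Additive number theory: the classical bases}.
\newblock Graduate Texts in Mathematics 164. Springer, New York, 1996.

\bibitem{PaZu}
Vicen\c tiu Pa\c sol and Wadim Zudilin.
\newblock Magnetic (quasi-)modular forms.
\newblock {\em Nagoya Math. J.}, 248:849--864, 2022.

\bibitem{PZ}
Alberto Perelli and Umberto Zannier.
\newblock On recurrent mod $p$ sequences.
\newblock {\em J. Reine Angew. Math.}, 348:135--146, 1984.

\bibitem{Ruzsa}
Imre~Z. Ruzsa.
\newblock On congruence-preserving functions.
\newblock {\em Mat. Lapok}, 22:125--134, 1971.

\bibitem{Serre}
Jean-Pierre Serre.
\newblock Formes modulaires et fonctions z\^eta $p$-adiques.
\newblock In {\em Modular functions of one variable III}, Lecture Notes in Math. 350, pages 191--268. Springer, Berlin, 1973.

\bibitem{SwD}
H.~P.~F. Swinnerton-Dyer.
\newblock On $\ell$-adic representations and congruences for coefficients of modular forms.
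\newblock In {\em Modular functions of one variable III}, Lecture Notes in Math. 350, pages 1--55. Springer, Berlin, 1973.

\bibitem{Urban}
Eric Urban.
\newblock Nearly overconvergent modular forms.
\newblock In {\em Iwasawa theory 2012}, pages 401--441. Springer, Heidelberg, 2014.

\bibitem{WYZ}
Haowu Wang, Shaoyun Yi, and Bohan Zhang.
\newblock A positive proportion of primes are ordinary for Ramanujan's discriminant.
\newblock arXiv:2612.16169, 2026.

\bibitem{Zagier}
Don Zagier.
\newblock Elliptic modular forms and their applications.
\newblock In {\em The 1-2-3 of modular forms}, Universitext, pages 1--103. Springer, Berlin, 2008.

\end{thebibliography}

\end{document}
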